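\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mf}{\mathcal M_f}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
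\newcommand{\PM}{P\'erez-Marco}

\title{Unique ergodicity of hedgehogs from one crosscut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of \PM's theorem that the Dirac mass at the fixed
point is the only invariant probability measure on a non-linearizable
hedgehog. The proof follows the iterates of a single crosscut, chosen by
the length--area method. It needs no quasi-invariant curves, no
description of the interior of the hedgehog, and no polynomial
approximation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a holomorphic germ with an irrationally indifferent fixed point,
\[
 f(z)=e^{2\pi i\theta}z+O(z^2),\qquad \theta\in\R\setminus\mathbb Q.
\]
\PM\ \cite{PM97} showed that the fixed point lies in \emph{Siegel
compacta}. These are compact connected sets $K\ne\{0\}$, with $0\in K$ and
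$\C\setminus K$ connected, such that $f$ is univalent on an open set
$U\supset K$ and
\[
 f(K)=K.
\]
We fix such a set. Exactly as in \cite{PM26}, we assume that $K$ satisfies
the external-circle correspondence, recalled in
Theorem~\ref{thm:external}; the compacta of \cite{PM97} do. When the germ
is not linearizable, $K$ is a \emph{hedgehog}.

\begin{definition}
We denote by $\Mf(K)$ the set of Borel probability measures $\mu$ on $K$
with $f_*\mu=\mu$. \emph{Unique ergodicity} of $f|_K$ means that this set
is a singleton.
\end{definition}

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Unique ergodicity, \PM\ \cite{PM26}]\label{thm:main}
Let $f$ and $K$ be as above, and suppose that $f$ has no holomorphic
linearization at $0$. Then
\[
 \Mf(K)=\{\delta_0\}.
\]
\end{theorem}

The two corollaries stated in \cite{PM26} follow at once. The first
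concerns time averages.

\begin{corollary}\label{cor:uniform}
If $\varphi$ is continuous on the hedgehog $K$, then
$\frac1N\sum_{j=0}^{N-1}\varphi\circ f^j$ tends to $\varphi(0)$ uniformly
on $K$ as $N\to\infty$.
\end{corollary}

The second says that orbits are rarely far from the fixed point.

\begin{corollary}\label{cor:excursions}
If $r>0$, then $\frac1N\#\{0\le j<N:|f^j(z)|\ge r\}$ tends to $0$ as
$N\to\infty$, uniformly for $z$ in the hedgehog $K$.
\end{corollary}

All three statements fail for an irrational rotation of a closed disk,
which preserves normalized arclength on the boundary.

\bigskip
\textbf{Background.}

\medskip

\PM\ conjectured Theorem~\ref{thm:main} in 1995. It was first obtained by
renormalization in special cases: for germs of quadratic type (see the
account in \cite{PM26}), and by Avila and Cheraghi \cite{AC} for quadratic
polynomials with rotation number of high type.

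\medskip

The only general proof we know is that of \cite{PM26}. It surrounds $K$ by
the quasi-invariant curves of \cite{PM95,PMQ}. Denjoy's bound on the
derivatives of the return maps and a hyperbolic Denjoy--Yoccoz lemma show
that any two orbit segments starting on such a curve nearly agree up to a
permutation. The maximum principle then gives the averages of polynomials.
To reach continuous functions, one proves uniform recurrence, deduces that
$K$ has empty interior, and applies Mergelyan's theorem.

\medskip

We keep the maximum principle and replace the steps before and after it.
In place of a quasi-invariant curve we use one crosscut $\Gamma$ of
$\C\setminus K$ and an integer $q$. The arcs
$\Gamma,\dots,f^{q-1}(\Gamma)$ enclose $K$, the arc $f^q(\Gamma)$ meets
$\Gamma$, and the first $2q$ iterates are short on average. The first two
properties depend only on the order of points on the external circle, and
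the third is the Cauchy--Schwarz inequality. So we never have to locate an
orbit in the exterior of $K$; we only check that it stays near $K$. It
follows that every invariant measure has the same logarithmic potential as
$\delta_0$ outside $K$. One integration then identifies the measure.
Non-linearizability is used only to know that $0\in\partial K$.

\medskip

We quote two theorems from dynamics, both also quoted in \cite{PM26}: the
external-circle correspondence and Denjoy's conjugacy theorem. No lemma of
\cite{PM26} is assumed. Uniform recurrence and emptiness of the interior
are neither used nor reproved.

\bigskip

\textbf{Credits.}
The plan of bounding a Birkhoff sum around $K$ and reading its value at
$0$ comes from \cite{PM26}, as does the use of the area of a thin collar as
the small quantity. The maximum principle was first applied to hedgehogs in
\cite{PM95}. Lemma~\ref{lem:interval} is the count behind the
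Denjoy--Koksma inequality \cite{Herman}. Lemma~\ref{lem:distortion} is a
crude form of the Denjoy--Yoccoz lemma \cite{Yoccoz,PMQ}, proved one step
at a time in the manner of \cite{dFdM}. Lemma~\ref{lem:length} is Wolff's
length--area argument \cite[Chapter~2]{Pommerenke}, applied to many maps at
once. Crosscuts that meet their images are a standard tool of prime-end
dynamics; see \cite{KLN}. The circular projection in
Lemma~\ref{lem:potential} is classical, and appears for instance in
Carleson's proof of Mergelyan's theorem \cite{Carleson}. Our contribution
is the criterion of Proposition~\ref{prop:criterion} and the observation
that, with it, these tools are enough.

\section{Harmonic Birkhoff sums}\label{sec:birkhoff}

Write
\[
 A_N\varphi=\frac1N\sum_{j=0}^{N-1}\varphi\circ f^j .
\]
We first isolate what the maximum principle requires. An \emph{arc} is the
image of an open interval under an injective $C^1$ map.

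\begin{proposition}[One-arc criterion]\label{prop:criterion}
Let $V\subset U$ be open, and let $\varphi:V\to\R$ be harmonic with
$|\nabla\varphi|\le L$. Let $\Omega$ be a bounded open set containing $K$,
let $\Gamma$ be an arc, and let $q\ge1$. Suppose that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $f^j(\Omega)\subset V$ for $0\le j<q$, and $f^j(\Gamma)\subset V$
      for $0\le j<2q$;
\item $\partial\Omega\subset\Gamma\cup f(\Gamma)\cup\dots\cup f^{q-1}(\Gamma)$;
\item $f^q(\Gamma)\cap\Gamma\ne\varnothing$.
\end{enumerate}
Then
\[
 \norm{A_q\varphi-\varphi(0)}_K\le\frac{4L\sigma}q,
 \qquad\text{where}\quad
 \sigma=\sum_{j=0}^{2q-1}\length f^j(\Gamma).
\]
\end{proposition}

\begin{proof}
Put $S=qA_q\varphi$. By (c), there are $z_0,z_1\in\Gamma$ with
$f^q(z_0)=z_1$. For $z\in\Gamma$ and $0\le k<q$ we have
\begin{align*}
 S(f^k(z))-S(f^k(z_0))
   &=\sum_{j=k}^{k+q-1}\bigl(\varphi(f^j(z))-\varphi(f^j(z_0))\bigr),\\
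 S(f^k(z_0))-S(z_0)
   &=\sum_{j=0}^{k-1}\bigl(\varphi(f^j(z_1))-\varphi(f^j(z_0))\bigr).
\end{align*}
In both sums, the term of index $j$ compares two values of $\varphi$ on the
arc $f^j(\Gamma)$, so its modulus is at most $L\length f^j(\Gamma)$. By
(b), we get $|S-S(z_0)|\le2L\sigma$ on $\partial\Omega$.

The function $S$ is harmonic on the open set
$\{z:f^j(z)\in V\text{ for }0\le j<q\}$, which contains $\overline\Omega$
by (a) and (b). The maximum principle extends the last bound to $\Omega$.
Hence $|S-S(0)|\le4L\sigma$ on $K$, and $S(0)=q\varphi(0)$.
\end{proof}

\section{External coordinates}\label{sec:external}

Let $h:\Chat\setminus\overline\D\to\Chat\setminus K$ be a Riemann map
fixing $\infty$.

\begin{theorem}[External-circle correspondence, \PM\ {\cite[Theorem 2]{PM97}}]
\label{thm:external}
The map $h^{-1}\circ f\circ h$, defined just outside the unit circle,
continues holomorphically to a neighborhood of that circle. On the circle
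it is an analytic diffeomorphism that preserves orientation and has
irrational rotation number.
\end{theorem}

Let $\HH$ be the upper half-plane. We write $X^+=X\cap\HH$ for
$X\subset\C$, and $B_\varepsilon=\{|\im w|<\varepsilon\}$. The map
\[
 \Psi:\HH\to\C\setminus K,\qquad \Psi(w)=h(e^{-2\pi iw}),
\]
is a covering with deck group $\Z$. Lift the circle map of
Theorem~\ref{thm:external} to an increasing analytic diffeomorphism $g$ of
$\R$ with $g(x+1)=g(x)+1$. We fix $0<\Delta<1/3$ and $\tau\ge0$ such that
$g$ is holomorphic on $B_\Delta$, with
\begin{equation}\label{eq:tau}
 g'\ne0\quad\text{and}\quad|g''/g'|\le\tau\quad\text{on }B_\Delta,
\end{equation}
and such that
\begin{equation}\label{eq:lift}
 g(B_\Delta^+)\subset\HH,\qquad \Psi(B_\Delta^+)\subset U,\qquad
 f\circ\Psi=\Psi\circ g\quad\text{on }B_\Delta^+ .
\end{equation}
By symmetry about $\R$, the map $g$ preserves the sign of $\im w$ on
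$B_\Delta$.

\begin{theorem}[Denjoy \cite{Denjoy}]\label{thm:denjoy}
If a $C^2$ circle diffeomorphism preserves orientation and has irrational
rotation number, then an orientation-preserving homeomorphism conjugates it
to an irrational rotation.
\end{theorem}

This provides $\beta\in\R\setminus\mathbb Q$ and an increasing
homeomorphism $H$ of $\R$ with
\begin{equation}\label{eq:H}
 H(t+1)=H(t)+1,\qquad g(H(t))=H(t+\beta).
\end{equation}

Finally, for $\varepsilon>0$ put
\[
 V_\varepsilon=K\cup\Psi(B_\varepsilon^+),\qquad
 \mathcal E(\varepsilon)=\area(V_\varepsilon\setminus K).
\]
The complements
$\Chat\setminus V_\varepsilon=h(\{e^{2\pi\varepsilon}\le|\zeta|\le\infty\})$
are compact neighborhoods of $\infty$ whose interiors exhaust
$\Chat\setminus K$. So the sets $V_\varepsilon$ are open and bounded, and
they form a basis of neighborhoods of $K$. The collars
$V_\varepsilon\setminus K$ decrease to the empty set, and therefore
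\begin{equation}\label{eq:area}
 \mathcal E(\varepsilon)\longrightarrow0\qquad(\varepsilon\downarrow0).
\end{equation}

\section{A return interval and its neighborhood}\label{sec:interval}

In this section and the next, $\varepsilon\in(0,\Delta)$ is fixed.

\begin{lemma}[Covering with bounded overlap]\label{lem:interval}
There are integers $p$ and $q\ge3$, with $0<|q\beta-p|<1/q$, for which the
intervals $J=H([0,2/q])$ and $J_j=g^j(J)$ have these properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|J_j|<\varepsilon$ for all $j\ge0$;
\item $J_0,\dots,J_{q-1}$ cover $\R/\Z$;
\item $\sum_{j=0}^{2q-1}|J_j|\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dirichlet's approximation theorem, there are irreducible fractions $p/q$
with $0<|\beta-p/q|<1/q^2$ and $q$ arbitrarily large. We have
$J_j=H([j\beta,j\beta+2/q])$, and $H$ is uniformly continuous. So (i) holds
when $q$ is large.

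Cut $\R/\Z$ into the $q$ cells $[k/q,(k+1)/q)$ if $\beta>p/q$, and into the
cells $(k/q,(k+1)/q]$ otherwise. For $0\le j<q$, the point $j\beta$ lies in
the same cell as $jp/q$. Each cell therefore contains exactly one of these
points. A closed arc $[t-2/q,t]$ contains a cell and meets at most three,
so $H(t)$ belongs modulo $\Z$ to at least one and at most three of
$J_0,\dots,J_{q-1}$. The same count holds for their images
$J_q,\dots,J_{2q-1}$ under the homeomorphism $g^q$. This gives (ii) and
(iii).
\end{proof}

Set
\[
 c=e^{-12\tau},\qquad R=c\,|J|,\qquad W_r=\{w\in\C:\dist(w,J)<r\}.
\]
The constant $c\in(0,1]$ does not depend on $\varepsilon$.

\begin{lemma}[The iterates stay near the circle]\label{lem:distortion}
For $0\le j<2q$, the iterate $g^j$ is defined on $W_R$ and maps it into
$B_\varepsilon$.
\end{lemma}

\begin{proof}
For $0<t\le1$, let $\mathcal N_j(t)=\{w:\dist(w,J_j)<t|J_j|\}$. This set is
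convex, and it lies in $B_\varepsilon$ by (i). At some point of $J_j$ the
derivative $g'$ equals $|J_{j+1}|/|J_j|$, and all of $\mathcal N_j(1)$ is
within $2|J_j|$ of that point. By \eqref{eq:tau},
\[
 |g'|\le e^{2\tau|J_j|}\,\frac{|J_{j+1}|}{|J_j|}
 \qquad\text{on }\mathcal N_j(1).
\]
Put $t_j=c\exp\bigl(2\tau\sum_{l<j}|J_l|\bigr)$. By (iii), $t_j\le1$ for
$0\le j\le2q$. Integrating $g'$ from a point of $\mathcal N_j(t_j)$ to the
nearest point of $J_j$ shows that
$g(\mathcal N_j(t_j))\subset\mathcal N_{j+1}(t_{j+1})$ for $0\le j<2q$.
Since $W_R=\mathcal N_0(t_0)$, the lemma follows.
\end{proof}

\section{A short crosscut}\label{sec:crosscut}

By Lemma~\ref{lem:distortion} and \eqref{eq:lift}, we have holomorphic maps
\begin{equation}\label{eq:F}
 F_j=\Psi\circ g^j=f^j\circ\Psi:\ W_R^+\longrightarrow
 V_\varepsilon\setminus K\qquad(0\le j<2q).
\end{equation}
They are injective. Indeed $f$ is injective on $U$, and $\Psi$ is injective
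on $W_R^+$ because this set has width at most $3|J|<1$.

For $0<r<R$, let $\gamma_r=(\partial W_r)^+$. This arc consists of a
horizontal segment over $J$ and two quarter circles
(Figure~\ref{fig:crosscut}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
  \fill[gray!12] (1,0) arc (180:90:1) -- (6,1) arc (90:0:1) -- cycle;
  \draw[->] (0,0) -- (10.8,0) node[below] {$\R$};
  \draw[line width=2pt] (2,0) -- (6,0);
  \draw[thick] (1,0) arc (180:90:1) -- (6,1) arc (90:0:1);
  \draw[thick,dashed] (3,0) .. controls (3,1.1) and (3.6,1.5) .. (4.8,1.5)
     .. controls (6,1.5) and (7.2,1.35) .. (8.3,1.2)
     .. controls (9.1,1.1) and (9.5,0.6) .. (9.5,0);
  \node[below] at (1,-0.05) {$x$};
  \node[below] at (3,0) {$G(x)$};
  \node[below] at (4.8,0) {$J$};
  \node[below] at (7,-0.05) {$y$};
  \node[below] at (9.5,0) {$G(y)$};
  \node at (1.4,1.2) {$\gamma_r$};
  \node at (5,0.5) {$W_r^+$};
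  \node at (8.6,1.55) {$G(\gamma_r)$};
\end{tikzpicture}
\caption{The ends of $\gamma_r$ alternate with the ends of its image under
$G=g^q-p$, so the two arcs meet.}
\label{fig:crosscut}
\end{figure}

\begin{lemma}[Length and area]\label{lem:length}
For some $r\in(0,R)$, the arc $\Gamma=\Psi(\gamma_r)$ satisfies
\[
 \sum_{j=0}^{2q-1}\length f^j(\Gamma)\le2q\sqrt{3\mathcal E(\varepsilon)/c}.
\]
\end{lemma}

\begin{proof}
The arcs $\gamma_r$ are the level curves of $\dist(\cdot,J)$ in $W_R^+$, so
the area element there is $dA=|dw|\,dr$. The area of $W_R^+$ is
$R|J|+\pi R^2/2\le3R^2/c$. Since $F_j$ is injective,
$\int_{W_R^+}|F_j'|^2\,dA\le\mathcal E(\varepsilon)$. By the
Cauchy--Schwarz inequality,
\[
 \frac1R\int_0^R\length F_j(\gamma_r)\,dr
 =\frac1R\int_{W_R^+}|F_j'|\,dA\le\sqrt{3\mathcal E(\varepsilon)/c}.
\]
Sum over $j$, and choose $r$ where the sum is at most its mean.
\end{proof}

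Fix this $r$ and this arc $\Gamma$, and define
\[
 \Omega=K\cup\bigcup_{k=0}^{q-1}F_k(W_r^+).
\]

\begin{lemma}[Enclosing and returning]\label{lem:enclose}
The set $\Omega$ is open and bounded. Conditions \textnormal{(a), (b)} and
\textnormal{(c)} of Proposition~\ref{prop:criterion} hold with
$V=V_\varepsilon$.
\end{lemma}

\begin{proof}
The set $O=\Z+\bigcup_{k<q}g^k(W_r)$ is open and periodic, and it contains
$\R$ by Lemma~\ref{lem:interval}(ii). Hence it contains a strip $B_\eta$.
As $g$ preserves the sign of the imaginary part, we have
$\Omega=K\cup\Psi(O^+)=V_\eta\cup\Psi(O^+)$, which is open. Boundedness and
condition (a) follow from \eqref{eq:F} and $f(K)=K$.

To prove (b), let $z\in\partial\Omega$. Then $z\notin\Omega$, and in
particular $z\notin K$. So $z=\lim F_k(w_n)$ for some $k<q$ and some points
$w_n\in W_r^+$, which we may assume converge to
$w\in\overline{W_r}\subset W_R$. If $w$ were real, then
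$\im g^k(w_n)\to0$, which would force $z\in K$. Thus $w\in\HH$ and
$z=F_k(w)$. Since $z\notin\Omega$, we have $w\notin W_r$. Therefore
$w\in\gamma_r$ and $z\in f^k(\Gamma)$.

To prove (c), let $x<y$ be the two real ends of $\gamma_r$, and put
$G=g^q-p$. By \eqref{eq:H}, $H^{-1}\circ G\circ H$ is the translation by
$q\beta-p$. Since $J\subset(x,y)$,
\[
 0<|q\beta-p|<2/q<H^{-1}(y)-H^{-1}(x).
\]
So $G$ sends one of $x,y$ into $(x,y)$ and the other outside $[x,y]$. The
function $w\mapsto\dist(G(w),J)-r$, which is continuous on
$\overline{\gamma_r}$, is thus negative at one end and positive at the
other. It vanishes at some $w\in\gamma_r$. Since $G(w)\in\HH$, this means
that $G(w)\in\gamma_r$. Both $\Psi(w)$ and $f^q(\Psi(w))=\Psi(G(w))$ then
lie on $\Gamma$.
\end{proof}

\section{Unique ergodicity}\label{sec:ergodicity}

\begin{proposition}[Mean value property]\label{prop:mean}
If $\mu\in\Mf(K)$ and $\varphi$ is a real harmonic function on a
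neighborhood of $K$, then
\[
 \int_K\varphi\,d\mu=\varphi(0).
\]
\end{proposition}

\begin{proof}
Choose a neighborhood of $K$ on which $|\nabla\varphi|$ is bounded, say by
$L$. It contains $V_\varepsilon$ for all small $\varepsilon$. For such an
$\varepsilon$, Proposition~\ref{prop:criterion} and
Lemmas~\ref{lem:length} and~\ref{lem:enclose} give an integer $q$ with
\[
 \norm{A_q\varphi-\varphi(0)}_K\le8L\sqrt{3\mathcal E(\varepsilon)/c}.
\]
By invariance, $\int A_q\varphi\,d\mu=\int\varphi\,d\mu$, so the right-hand
side also bounds $\bigl|\int\varphi\,d\mu-\varphi(0)\bigr|$. Neither $L$
nor $c$ depends on $\varepsilon$. Let $\varepsilon\downarrow0$ and use
\eqref{eq:area}.
\end{proof}

The next lemma involves no dynamics.

\begin{lemma}[Circular projection]\label{lem:potential}
Suppose that $0\in\partial K$. If a probability measure $\mu$ on $K$
satisfies
\begin{equation}\label{eq:potential}
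 \int_K\log|1-z/a|\,d\mu(z)=0\qquad\text{for all }a\in\C\setminus K,
\end{equation}
then $\mu=\delta_0$.
\end{lemma}

\begin{proof}
Write $\log|1-t|=\kappa_+(t)-\kappa_-(t)$ for $t\ge0$, where
$\kappa_\pm\ge0$ are the positive and negative parts. Then
$\kappa_\pm(0)=0$, and the integrals
$I_\pm=\int_0^\infty\kappa_\pm(t)\,dt/t$ are
\[
 I_+=\int_2^\infty\log(t-1)\,\frac{dt}t=\infty,\qquad
 I_-=\int_0^2\log\frac1{|1-t|}\,\frac{dt}t<\infty .
\]
The set $\C\setminus K$ is connected and unbounded, and it accumulates at
$0$. So for every $s>0$ it contains a point $a$ with $|a|=s$. Since
$|1-z/a|\ge\bigl|1-|z|/s\bigr|$, equation \eqref{eq:potential} gives
\[
 \int_K\kappa_+(|z|/s)\,d\mu(z)\le\int_K\kappa_-(|z|/s)\,d\mu(z).
\]
Integrate over $s\in(0,\infty)$ against $ds/s$. By Tonelli's theorem and
the substitution $t=|z|/s$ for $z\ne0$,
\[
 \int_{K\setminus\{0\}}I_+\,d\mu\le\int_{K\setminus\{0\}}I_-\,d\mu<\infty .
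\]
As $I_+=\infty$, this forces $\mu(K\setminus\{0\})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first recall why $0\in\partial K$. Put $\lambda=e^{2\pi i\theta}$. If
$K$ contained a disk about $0$, the maps
$\chi_N=\frac1N\sum_{j<N}\lambda^{-j}f^j$ would be uniformly bounded on
it, with $\chi_N(0)=0$, $\chi_N'(0)=1$ and
$\chi_N\circ f-\lambda\chi_N=O(1/N)$. By Montel's theorem a subsequence
would converge, and its limit would linearize $f$.

Now let $\mu\in\Mf(K)$. For $a\notin K$, the function
$z\mapsto\log|1-z/a|$ is harmonic near $K$ and vanishes at $0$. So
Proposition~\ref{prop:mean} gives \eqref{eq:potential}, and
Lemma~\ref{lem:potential} gives $\mu=\delta_0$. Conversely,
$\delta_0\in\Mf(K)$ because $0$ is fixed.
\end{proof}

\subsection{Time averages and excursions}
Let $z_n\in K$ and $N_n\to\infty$. Every weak-$*$ limit point of the
measures $\frac1{N_n}\sum_{j<N_n}\delta_{f^j(z_n)}$ is invariant, and hence
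equals $\delta_0$. By compactness, $A_{N_n}\varphi(z_n)\to\varphi(0)$ for
every continuous $\varphi$. The two sequences were arbitrary, so
Corollary~\ref{cor:uniform} follows. For Corollary~\ref{cor:excursions},
apply it to $\varphi(z)=|z|/r$, which vanishes at $0$ and dominates the
indicator function of $\{|z|\ge r\}$.

\begin{thebibliography}{99}

\bibitem{AC}
A. Avila and D. Cheraghi, \emph{Statistical properties of quadratic
polynomials with a neutral fixed point}, J. Eur. Math. Soc. \textbf{20}
(2018), 2005--2062.

\bibitem{Carleson}
L. Carleson, \emph{Mergelyan's theorem on uniform polynomial
approximation}, Math. Scand. \textbf{15} (1964), 167--175.

\bibitem{Denjoy}
A. Denjoy, \emph{Sur les courbes d\'efinies par les \'equations
diff\'erentielles \`a la surface du tore}, J. Math. Pures Appl. (9)
\textbf{11} (1932), 333--375.

\bibitem{dFdM}
E. de Faria and W. de Melo, \emph{Rigidity of critical circle mappings II},
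J. Amer. Math. Soc. \textbf{13} (2000), 343--370.

\bibitem{Herman}
M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des
diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES
\textbf{49} (1979), 5--233.

\bibitem{KLN}
A. Koropecki, P. Le Calvez and M. Nassiri, \emph{Prime ends rotation
numbers and periodic points}, Duke Math. J. \textbf{164} (2015), 403--472.

\bibitem{PM95}
R. \PM, \emph{Sur une question de Dulac et Fatou}, C. R. Acad. Sci. Paris
S\'er. I Math. \textbf{321} (1995), 1045--1048.

\bibitem{PM97}
R. \PM, \emph{Fixed points and circle maps}, Acta Math. \textbf{179}
(1997), 243--294.

\bibitem{PMQ}
R. \PM, \emph{On quasi-invariant curves}, arXiv:1802.06726 (2018).

\bibitem{PM26}
R. \PM, \emph{Unique ergodicity of hedgehogs}, arXiv:2609.28797 (2026).

\bibitem{Pommerenke}
Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Grundlehren
Math. Wiss. \textbf{299}, Springer, 1992.

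\bibitem{Yoccoz}
J.-C. Yoccoz, \emph{Analytic linearization of circle diffeomorphisms}, in
Dynamical systems and small divisors (Cetraro, 1998), Lecture Notes in
Math. \textbf{1784}, Springer, 2002, 125--173.

\end{thebibliography}

\end{document}
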